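\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{P}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Nodal hypersurfaces with few nodes]{Nodal hypersurfaces with defect and few nodes in every odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nodal hypersurface of degree $d$ in $\Ps^{2m}$ with defect and at most $2(d-2)(d-1)^{m-1}$ nodes contains a linear space or a quadric of dimension $m$. This extends the Ciliberto--Di Gennaro conjecture to all odd dimensions and all degrees. For $d$ large with respect to $m$ and every $h\leq d/2$, we show that a nodal hypersurface with defect and without $m$-dimensional subvarieties of degree less than $h$ has at least $h(d-h)(d-1)^{m-1}$ nodes. This bound is sharp, and we determine the hypersurfaces attaining it.
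\end{abstract}

\maketitle

\section{Introduction}
Let $m\geq 2$ and $d\geq 3$ be integers, and let $X\subset\Ps^{2m}$ be a complex hypersurface of degree $d$ whose only singularities are nodes. We say that $X$ has defect if $h^{2m}(X)>h^{2m-2}(X)$. The standard examples are given by an equation
\begin{equation}\label{eqModel}
\ell_1G_1+\dots+\ell_{m-1}G_{m-1}+AB=0,
\end{equation}
where the $\ell_i$ are linear and $A$ has degree $h\leq d/2$. A general such hypersurface has $h(d-h)(d-1)^{m-1}$ nodes, and it contains a subvariety of dimension $m$ and degree $h$. We ask whether defect with so few nodes always comes from a subvariety of such small degree.

Most of what is known concerns threefolds, i.e., $m=2$. Cheltsov \cite{ChelFac,ChelPlane} proved that defect requires $(d-1)^2$ nodes, and that equality forces a plane. Ciliberto and Di Gennaro \cite{CDG} conjectured that a threefold with defect and at most $2(d-2)(d-1)$ nodes contains a plane or a quadric surface. Kloosterman \cite{Klo} proved this for $d\geq 7$ and Kvitko \cite{Kvi} for $d=6$. For $d=3,4$ see \cite{FW,ChelQuartic,Shr}.

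For $m\geq 3$, Kloosterman \cite{Klo} determined the largest family with defect when $d$ is large. He also deduced the lower bound $(d-1)^m$ for the number of nodes from a conjecture of Otwinowska \cite{OtwHil}, which follows from the Eisenbud--Green--Harris conjecture \cite{EGH}. The latter was recently proved in \cite{OAI}, so this bound is now known. These arguments do not produce a subvariety of $X$.

Our first result is the Ciliberto--Di Gennaro statement in every dimension and degree.

\begin{theorem}\label{thmCDG}
Suppose that $X$ has defect and at most $2(d-2)(d-1)^{m-1}$ nodes. Then one of the following holds.
\begin{enumerate}
\item $X$ contains a linear space of dimension $m$ and has at least $(d-1)^m$ nodes.
\item $X$ contains a quadric of dimension $m$ and has exactly $2(d-2)(d-1)^{m-1}$ nodes.
\end{enumerate}
\end{theorem}

The main result continues this to subvarieties of every degree up to $d/2$.

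\begin{theorem}\label{thmMain}
Let $h$ be an integer with $1\leq h\leq d/2$. Assume at least one of the following:
\[ \textup{(a)}\ d\geq (2m+2)^{2m+4},\qquad \textup{(b)}\ d\geq 8m(m-1)h,\qquad \textup{(c)}\ h\leq 2.\]
If $X$ has defect and contains no $m$-dimensional subvariety of degree less than $h$, then $X$ has at least $h(d-h)(d-1)^{m-1}$ nodes. If equality holds, then $X$ has an equation of the form \eqref{eqModel} with $\deg A=h$.
\end{theorem}

The bound is attained for all $m$, $d$ and $h$ (Example~\ref{exSharp}). We expect that the conditions (a)--(c) can be dropped, but we have not been able to prove this. For each $m$ they exclude finitely many pairs $(d,h)$. Once a subvariety of small degree is given, no such condition is needed:

\begin{theorem}\label{thmCount}
Let $Z\subset X$ be a subvariety of dimension $m$ and degree $c<d$. Then at least $c(d-c)(d-1)^{m-1}$ nodes of $X$ are smooth points of $Z$. If $Z$ contains exactly this number of nodes, then $Z$ lies in a linear space of dimension $m+1$.
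\end{theorem}

Theorem~\ref{thmCDG} and cases (b) and (c) of Theorem~\ref{thmMain} use \cite{OAI}. Case (a) and Theorem~\ref{thmCount} are independent of it.

The proofs are based on intersecting with $m-1$ general polars of $X$. This lowers dimensions by $m-1$ without losing any node. For Theorem~\ref{thmCount} we cut $Z$ down to a curve, and we project $Z$ from the linear space that defines the polars. Along the curve the differential of the equation of $X$ is then proportional to that of the projection of $Z$, and the zeros of the ratio are nodes.

To find $Z$, we start from a linear dependence among the nodes and bound the Hilbert function of its support, as in \cite{Klo}. This places part of the support on a variety $V$ of dimension $m+1$ with equations of low degree. The polars cut $V$ down to a surface. If $V$ is a linear space containing the whole support, then adjunction on this surface shows that $X\cap V$ is not integral. Otherwise Reider's method gives a curve through so many nodes that it lies on $X$, and this curve is cut out on the required subvariety.

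General projections of the nodes were used by Cheltsov \cite{ChelFac}, and equations of low degree were used to construct cycles by Otwinowska \cite{OtwBig}. The expression $h(d-h)$ is familiar from the work of Ellia and Peskine \cite{EP} on points in the plane.

Section~\ref{secTools} collects what we need on Hilbert functions and on surfaces, and Section~\ref{secPolar} treats the defect and the polar varieties. Theorems~\ref{thmCount}, \ref{thmCDG} and~\ref{thmMain} are proved in Sections~\ref{secCount}, \ref{secCDG} and~\ref{secMain}, respectively.

\section{Hilbert functions and Reider's theorem}\label{secTools}
Subvarieties are always reduced and irreducible. Let $S=\C[x_0,\dots,x_{2m}]$. For a finite set $\Gamma\subset\Ps^{2m}$ we write $h_\Gamma(k)=\dim (S/I(\Gamma))_k$.

We use the Eisenbud--Green--Harris conjecture in its lex-plus-powers form. The passage to this form is due to Clements and Lindstr\"om \cite{CL}.

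\begin{theorem}[{\cite[Section 1]{OAI}}]\label{thmEGH}
Let $I\subset\C[x_1,\dots,x_n]$ be a homogeneous ideal containing a regular sequence of $n$ forms of degree $q\geq 2$. Then there is a monomial ideal $J\supset P:=(x_1^q,\dots,x_n^q)$ with the same Hilbert function as $I$ such that, in each degree, the monomials in $J\setminus P$ are the lexicographically greatest monomials outside $P$.
\end{theorem}

Let $\sigma(u)$ be the sum of the digits of an integer $u\geq 0$ in base $q$. The following count is of the kind used in \cite{HP} for Reed--Muller codes.

\begin{corollary}\label{corDigits}
Let $I$ be as above, let $R=\C[x_1,\dots,x_n]/I$ and let $N=\dim R$. Then for every $r$ we have
\[ \sum_{j\geq r}\dim R_j\leq \#\{u \mid 0\leq u<N,\ \sigma(u)\geq r\}.\]
\end{corollary}
\begin{proof}
Read the exponents of a monomial outside $J$ as the digits of an integer, with $x_1$ giving the leading digit. We obtain a set $O$ of $N$ integers, and $\dim R_j$ of them have digit sum $j$. The set $O$ is closed under lowering a digit. Moreover, if $u\in O$, $w<u$ and $\sigma(w)=\sigma(u)$, then $w\in O$.

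The last statement remains true if $\sigma(w)<\sigma(u)$. Indeed, let $u'\in O$ be obtained by lowering the last nonzero digit of $u$ by one. The integers strictly between $u'$ and $u$ have digit sum at least $\sigma(u)$. Hence $w\leq u'$, and we conclude by induction on $\sigma(u)$.

If all $u\in O$ with $\sigma(u)\geq r$ are less than $N$, there is nothing to prove. Otherwise $O$ contains every $w<N$ with $\sigma(w)<r$, and the inequality follows by taking complements.
\end{proof}

A small Hilbert function provides equations that are transversal at some point.

\begin{lemma}\label{lemEqs}
Let $\Gamma\subset\Ps^{2m}$ be finite and nonempty, and suppose that $h_\Gamma(e)<\binom{e+m+2}{m+2}$. Then $m-1$ general forms in $I(\Gamma)_e$ define a complete intersection of dimension $m+1$, and their differentials are independent at some point of $\Gamma$.
\end{lemma}
\begin{proof}
For every subspace $E\subset S_1$ of dimension $m+3$, the assumption gives a nonzero form of degree $e$ in $\C[E]$ that vanishes on $\Gamma$. On a variety of dimension at least $m+2$, any $m+3$ general linear forms are algebraically independent. Hence the base locus of $I(\Gamma)_e$ has dimension at most $m+1$, which gives the first statement.

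For $p\in\Gamma$ let $N_p\subset S_1$ be the space of differentials $dg(p)$ with $g\in I(\Gamma)_e$. Suppose that $\dim N_p\leq m-2$ for all $p$. Since $\dim S_1=2m+1$, a general $E$ meets every $N_p$ trivially. Take a nonzero form $g\in\C[E]\cap I(\Gamma)$ of minimal degree. By minimality, $dg(p)$ is a nonzero element of $E$ for some $p\in\Gamma$. Multiplying $g$ by a form of degree $e-\deg g$ that does not vanish at $p$, we see that $dg(p)\in N_p$. This is a contradiction.
\end{proof}

The next result is Reider's theorem \cite{Rei}, in the form given to it by Beltrametti and Sommese \cite{BS}; see also \cite{Laz}.

\begin{theorem}\label{thmReider}
Let $L$ be a nef line bundle on a smooth projective surface $T$. Let $\Gamma\subset T$ be a finite set that fails to impose independent conditions on $|K_T+L|$, and that is minimal with this property. If $L^2>4\#\Gamma$, then there is an effective divisor $C$ containing $\Gamma$ such that
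\[ C\cdot(L-C)\leq\#\Gamma \quad\text{and}\quad (L-2C)\cdot L>0.\]
\end{theorem}

\begin{corollary}\label{corReider}
Let $H$ be a nef divisor on $T$ with $n:=H^2>0$, and let $\ell>3d/4$ be an integer. Let $\Gamma\subset T$ be a set of at most $d^2n/8$ points, none of which lies on a curve of $H$-degree zero. If $\Gamma$ fails to impose independent conditions on $|K_T+\ell H|$, then there is an irreducible curve $C_0\subset T$ with
\[ \#(\Gamma\cap C_0)>\frac d2\,H\cdot C_0>0.\]
\end{corollary}
\begin{proof}
We may assume that $\Gamma$ is minimal. Since $\ell^2n>d^2n/2$, Theorem~\ref{thmReider} applies to $L=\ell H$. Set $x=C\cdot H/n$, so that $0<x<\ell/2$. The Hodge index theorem gives $C^2\leq x^2n$. Therefore
\[ x(\ell-x)n\leq\#\Gamma\leq d^2n/8.\]
If $\ell-x\leq d/2$, then $x(\ell-x)\geq \frac d2(\ell-\frac d2)>d^2/8$, which is impossible. Hence $\#\Gamma\geq(\ell-x)\,C\cdot H>\frac d2\,C\cdot H$, and some component of $C$ has the required property.
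\end{proof}

\section{Nodal hypersurfaces and their polar varieties}\label{secPolar}
\begin{notation}
Let $F\in S_d$ be an equation of $X$ and let $\Sigma$ be the set of nodes. We choose coordinates such that $X\cap V(x_0)$ is smooth, and we evaluate forms on $\Sigma$ by setting $x_0=1$. We put
\[ s=m(d-2),\qquad \kappa=(d-1)^{m-1}.\]
\end{notation}

\begin{definition}
A \emph{relation of order $r$} is a nonzero function $\lambda\colon\Sigma\to\C$ such that $\sum_{p}\lambda(p)g(p)=0$ for all $g\in S_{r-1}$.
\end{definition}

If $\lambda$ has order $r$ and $g\in S_k$, then $g\lambda$ is zero or a relation of order $r-k$. In particular, $\lambda$ is also a relation of every lower order.

\begin{proposition}[{Dimca \cite{Dim}}]\label{prpDefect}
We have $h^{2m}(X)-h^{2m-2}(X)=\#\Sigma-h_\Sigma(s-1)$. Thus $X$ has defect if and only if there is a relation of order $s$.
\end{proposition}

\begin{lemma}\label{lemHilb}
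Let $\Gamma$ be the support of a relation of order $s$, and let $1\leq h\leq d-1$.
\begin{enumerate}
\item If $\#\Gamma\leq 2(d-2)\kappa$, then $h_\Gamma(1)\leq m+2$.
\item If $\#\Gamma\leq h(d-1)^m$, then $h_\Gamma(mh)<\binom{mh+m+2}{m+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $q=d-1$, so that $s=m(q-1)$. The ring $R=S/(I(\Gamma),x_0)$ has dimension $\#\Gamma$ as a vector space. The partial derivatives of $F|_{x_0=0}$ form a regular sequence of degree $q$ and vanish in $R$.

Let $\lambda$ be the relation. The functions $g\lambda$ with $g\in S_k$ form a space of dimension $h_\Gamma(k)$, and they annihilate $S_{s-k-1}$. Hence Corollary~\ref{corDigits} gives
\[ h_\Gamma(k)\leq\#\Gamma-h_\Gamma(s-k-1)=\sum_{j\geq s-k}\dim R_j\leq\#\{u<\#\Gamma\mid\sigma(u)\geq s-k\}.\]

For (1), note that $2(d-2)\kappa=q^m+(q-2)q^{m-1}$. There are $m+1$ integers $u<q^m$ with $\sigma(u)\geq s-1$. If $q^m\leq u<q^m+(q-2)q^{m-1}$, then
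\[ \sigma(u)\leq 1+(q-3)+(m-1)(q-1)=s-1,\]
with equality for at most one $u$.

For (2), take $k=mh$ and write $u=iq^m+w$ with $0\leq i<h$ and $0\leq w<q^m$. The condition $\sigma(u)\geq s-k$ says that $\sigma(q^m-1-w)\leq k+i$. Therefore
\[ h_\Gamma(k)\leq\sum_{i=0}^{h-1}\binom{k+i+m}{m}\leq\binom{k+m}{m}\sum_{i=0}^{h-1}\exp(i/h)<2h\binom{k+m}{m}.\]
On the other hand,
\[ \frac{\binom{k+m+2}{m+2}}{\binom{k+m}{m}}=\Bigl(1+\frac{mh}{m+1}\Bigr)\Bigl(1+\frac{mh}{m+2}\Bigr)\geq\Bigl(1+\frac{2h}3\Bigr)\Bigl(1+\frac h2\Bigr)>2h.\qedhere\]
\end{proof}

For a subspace $U\subset\C^{2m+1}$ of dimension $m-1$, let $Y_U$ be the scheme defined by the derivatives $\partial_uF$ with $u\in U$. It contains $\Sigma$. The partial derivatives of $F$ have no common zero outside $\Sigma$, and at each node they generate the maximal ideal. For a subvariety $W$ of dimension at least $m$ we set
\[ \cI_W=\{(w,U)\mid w\in W\setminus\Sigma,\ U\subset\ker dF(w)\}.\]
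This is a Grassmann bundle over $W\setminus\Sigma$, so it is irreducible. Its fibre over $U$ is $(W\cap Y_U)\setminus\Sigma$.

\begin{lemma}\label{lemPolar}
Let $W\subset\Ps^{2m}$ be a subvariety of dimension $n\geq m$, and let $U$ be general.
\begin{enumerate}
\item $W\cap Y_U$ has pure dimension $n-m+1$. The smooth points of $W$ are dense in it, and the intersection is transversal at all of them. In particular it has degree $\kappa\deg W$.
\item The irreducible components of $W\cap Y_U$ have the same degree, and each of them contains $\Sigma\cap W$. If some node is a smooth point of $W$, then $W\cap Y_U$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
All components have dimension at least $n-m+1\geq 1$, so none is contained in $\Sigma$. Outside $\Sigma$, statement (1) is Bertini's theorem. At a node the differentials of the partial derivatives span the cotangent space, which gives the transversality there.

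Since $\cI_W$ is irreducible, the components of its geometric generic fibre are Galois conjugate. Hence they have the same degree and contain the same nodes. Every node on $W$ lies on some component, and therefore on all of them. If $W$ is smooth at that node, then so is $W\cap Y_U$, and there is only one component.
\end{proof}

\begin{lemma}\label{lemDouble}
Let $V$ be a subvariety of dimension $m+1$ that is smooth at a node $p$. Then $F|_V$ has multiplicity exactly two at $p$, and so does $F|_{V\cap Y_U}$ for general $U$. In particular $V\not\subset X$.
\end{lemma}
\begin{proof}
The Hessian at $p$ is a nondegenerate quadratic form in $2m$ variables, so it does not vanish on $T_pV$. The tangent plane of $V\cap Y_U$ is a general plane in $T_pV$.
\end{proof}

\section{Hypersurfaces containing a subvariety of small degree}\label{secCount}
\begin{proof}[Proof of Theorem~\ref{thmCount}]
Take $U$ general, and let $\pi$ be the projection from $\Ps(U)$ to $\Ps^{m+1}$. It maps $Z$ finitely and birationally onto a hypersurface $V(G)$ of degree $c$. We regard $G$ as an element of $S$ with $\partial_uG=0$ for all $u\in U$. If $z\in Z$ and $dG(z)\neq0$, then $\pi|_Z$ is an isomorphism over a neighbourhood of $\pi(z)$. In this case $Z$ is smooth at $z$ and
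\begin{equation}\label{eqKer}
\ker dG(z)=\hat T_zZ\oplus U,
\end{equation}
where $\hat T_zZ\subset\C^{2m+1}$ is the tangent space of the cone over $Z$. Let $C=Z\cap Y_U$, a curve of degree $c\kappa$.

We claim that $dG$ does not vanish identically on any component of $C$. This is clear if $Z$ is linear, so assume that it is not. Since $\cI_Z$ is irreducible, it suffices to consider a general point $z\in Z$ and a general subspace $U$ of $M:=\ker dF(z)$. We have to show that $U\cap\hat T_zZ=0$, and that $\Ps(U)$ meets no line joining $z$ to another point of $Z$. The first holds because $\hat T_zZ\subset M$ and $(m-1)+(m+1)=\dim M$.

For the second, note that $Z\not\subset\Ps(M)$. Otherwise $\partial_vF$ would vanish on $Z$ for every $v$ in the span of the cone over $Z$, which has dimension at least $m+2$. Then $\Sigma\cap Z$ would be cut out on $Z$ by $m-1$ equations, and so it would be infinite. Now a line through $z$ that meets $\Ps(U)$ lies in $\Ps(M)\cong\Ps^{2m-1}$. The lines joining $z$ to $Z\cap\Ps(M)$ sweep out a set of dimension at most $m$, which a general $\Ps^{m-2}\subset\Ps(M)$ avoids. This proves the claim.

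At a point $z\in C$ with $dG(z)\neq0$, the form $dF(z)$ vanishes on $U$ because $z\in Y_U$, and on $\hat T_zZ$ because $Z\subset X$. By \eqref{eqKer} it is a multiple of $dG(z)$. Hence there is a rational section $\varphi$ of $\cO(d-c)$ on the normalization $\tilde C$ of $C$, nonzero on each component, such that $\partial_iF=\varphi\,\partial_iG$ for all $i$. For $y\in\tilde C$ lying over $z\in C$ we have
\[ \ord_y\varphi=\min_i\ord_y\partial_iF-\min_i\ord_y\partial_iG.\]
There are three cases.
\begin{itemize}
\item If $z\notin\Sigma$, then $\ord_y\varphi\leq0$, with equality if and only if $dG(z)\neq0$.
\item If $z\in\Sigma$ and $dG(z)=0$, then $\ord_y\varphi\leq0$, since the $\partial_iF$ generate the maximal ideal of $z$.
\item If $z\in\Sigma$ and $dG(z)\neq0$, then $Z$ and $C$ are smooth at $z$, and $\ord_y\varphi=1$.
\end{itemize}
The divisor of $\varphi$ has degree $(d-c)c\kappa$. Therefore at least $c(d-c)\kappa$ nodes are of the third kind, which proves the first statement.

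Suppose that $Z$ contains exactly $c(d-c)\kappa$ nodes. Then all of them are of the third kind, and $\varphi$ has no poles. Hence $dG$ has no zero on $C$. Every subvariety of dimension $m-1$ meets $Y_U$, so the hypersurface $V(G)\subset\Ps^{m+1}$ is smooth in codimension one, and therefore normal. Thus $\pi\colon Z\to V(G)$ is an isomorphism, and $h^0(\cO_Z(1))=h^0(\cO_{V(G)}(1))\leq m+2$.
\end{proof}

\begin{example}\label{exSharp}
Let $1\leq h\leq d/2$, and let $X$ be given by \eqref{eqModel} with general forms. By Bertini's theorem, $\Sigma$ is the reduced complete intersection of the $\ell_i$, the $G_i$, $A$ and $B$. These forms are local coordinates at each point of $\Sigma$, so $X$ has $h(d-h)\kappa$ nodes and no other singularities. The socle degree of this complete intersection is
\[ (h-1)+(d-h-1)+(m-1)(d-2)=s,\]
so $X$ has defect.

Suppose that $Z\subset X$ has dimension $m$ and degree $c<h$. If some $\ell_i$ does not vanish on $Z$, then the nodes on $Z$ lie in $Z\cap V(\ell_i)\cap Y_U$. For general $U$ this set has at most $c\kappa$ points, contradicting Theorem~\ref{thmCount}. Hence $Z$ is a component of $V(\ell_1,\dots,\ell_{m-1},AB)$. But these components have degrees $h$ and $d-h$. So no such $Z$ exists, and the bound in Theorem~\ref{thmMain} is attained.
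\end{example}

\section{The Ciliberto--Di Gennaro conjecture in higher dimension}\label{secCDG}
\begin{lemma}\label{lemLinear}
Suppose that $\#\Sigma\leq d^2\kappa/4$, and that the support of some relation of order $s$ lies in a linear space $V$ of dimension $m+1$. Then $X$ contains a subvariety of dimension $m$ and degree at most $d/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemDouble}, $Z=X\cap V$ is a hypersurface of degree $d$ in $V$, with multiplicity two at each node in $V$. If $Z$ is reducible or nonreduced we are done. Assume that $Z$ is integral.

We first show that $C=Z\cap Y_U$ is integral for general $U$. Consider the morphism $Z\setminus\Sigma\to\Ps^{2m}$ given by the partial derivatives of $F$. If its image had dimension less than $m$, then $m$ general partial derivatives would meet $Z$ only at nodes, each time with multiplicity two. B\'ezout's theorem would give
\[ d(d-1)^m=2\#(\Sigma\cap V)\leq d^2\kappa/2,\]
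which is false for $d\geq3$. So the image has dimension $m$, and $C$ is irreducible by Bertini's irreducibility theorem \cite{Jou}. It is a generically reduced complete intersection, hence integral.

The surface $T=V\cap Y_U$ is a smooth complete intersection. We have $H^1(\omega_T)=0$ and $\omega_T(C)=\cO_T(s-1)$. Therefore the restriction map $S_{s-1}\to H^0(\omega_C)$ is surjective. Let $\nu\colon\tilde C\to C$ be the normalization. Since $C$ is integral, the map $H^1(\nu_*\omega_{\tilde C})\to H^1(\omega_C)$ is an isomorphism. Hence
\[ H^0(\omega_C)\to H^0(\omega_C/\nu_*\omega_{\tilde C})\]
is surjective. At each singular point $p$ of $C$, the subsheaf $\nu_*\omega_{\tilde C}$ is contained in $\mathfrak m_p\omega_C$. Thus the singular points of $C$ impose independent conditions on $S_{s-1}$. They include the support of the relation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCDG}]
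By Proposition~\ref{prpDefect} there is a relation of order $s$. By Lemma~\ref{lemHilb}(1) its support lies in a linear space of dimension $m+1$. Since $2(d-2)\leq d^2/4$, Lemma~\ref{lemLinear} gives an $m$-dimensional subvariety of $X$ of degree $c\leq d/2$. Theorem~\ref{thmCount} yields
\[ c(d-c)\kappa\leq\#\Sigma\leq2(d-2)\kappa.\]
Hence $c\leq2$. The values $c=1$ and $c=2$ give the two cases of the theorem.
\end{proof}

\begin{remark}
The same inequality shows that a hypersurface with defect and exactly $(d-1)^m$ nodes contains a linear space of dimension $m$. For $m=2$ this is the theorem of \cite{ChelPlane}.
\end{remark}

\section{Subvarieties of higher degree}\label{secMain}
\begin{proposition}\label{prpExist}
Suppose that $\#\Sigma\leq d^2\kappa/4$. Let $\lambda$ be a relation of order $s$ with support $\Gamma$, and let $e\geq1$ be an integer such that
\begin{equation}\label{eqCond}
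h_\Gamma(e)<\binom{e+m+2}{m+2}\quad\text{and}\quad 8(m-1)(e-1)+4<d.
\end{equation}
Then $X$ contains a subvariety of dimension $m$ and degree at most $d/2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemLinear} we may assume that $\Gamma$ lies in no linear space of dimension $m+1$. If such a space contains more than half of $\Gamma$, we multiply $\lambda$ by a linear form that vanishes on this space but not on all of $\Gamma$. Otherwise we keep $\lambda$. In both cases we obtain a relation $\lambda'$ of order $s-1$ with support $\Gamma'\subset\Gamma$, such that every linear space of dimension $m+1$ contains at most $\#\Gamma/2$ points of $\Gamma'$. Hence every subvariety $V$ of dimension $m+1$ satisfies
\begin{equation}\label{eqHalf}
\#(\Gamma'\cap V)\leq\frac18d^2\kappa\deg V.
\end{equation}

We now construct a surface. Lemma~\ref{lemEqs} gives a complete intersection $W\supset\Gamma'$ of $m-1$ forms of degree $e$, and a maximal minor $\Delta$ of their Jacobian matrix that does not vanish on all of $\Gamma'$. Then $\mu=\Delta\lambda'$ is a relation of order
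\[ r=s-1-(m-1)(e-1),\]
and the scheme $W$ is smooth at each point of its support. Let $V$ be an irreducible component of $W$ that meets this support, and let $\Gamma_1$ be the intersection.

Take $U$ general. By Lemma~\ref{lemPolar}, $T_0=W\cap Y_U$ is a complete intersection surface that is smooth along the support of $\mu$, and $V\cap Y_U$ is an irreducible component of it. Let $T$ be a resolution of this component that is an isomorphism over its smooth locus, and let $\nu\colon T\to T_0$ be the induced map. We view $\Gamma_1$ as a subset of $T$. The pullback $H$ of the hyperplane class satisfies $H^2=\kappa\deg V$. Set
\[ \ell=d-1-2(m-1)(e-1).\]
By \eqref{eqCond} we have $\ell>3d/4$.

We claim that $\Gamma_1$ fails to impose independent conditions on $|K_T+\ell H|$. The dualizing sheaf of $T_0$ is $\cO_{T_0}((m-1)(e+d-1)-2m-1)$, so $\omega_{T_0}(\ell)=\cO_{T_0}(r-1)$. The trace map $\nu_*\omega_T\to\omega_{T_0}$ is an isomorphism near $\Gamma_1$. It is zero near the other points of the support of $\mu$, since these do not lie on $V$. Thus a section of $K_T+\ell H$ gives a section of $\cO_{T_0}(r-1)$ that vanishes at these other points. As $T_0$ is a complete intersection, this section is the restriction of a form of degree $r-1$. Applying $\mu$ gives a nontrivial linear dependence among the values at $\Gamma_1$, as claimed.

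By \eqref{eqHalf} we can apply Corollary~\ref{corReider}. We find an irreducible curve $C_0\subset V\cap Y_U$ containing more than $\frac d2\deg C_0$ points of $\Gamma_1$. Since $F$ vanishes to order two at these points, B\'ezout's theorem gives $C_0\subset X$. Moreover,
\begin{equation}\label{eqDeg}
\deg C_0<\frac2d\,\#\Sigma\leq\frac d2\,\kappa.
\end{equation}

By Lemma~\ref{lemDouble}, $X\cap V$ has pure dimension $m$. Its components do not depend on $U$, so we may assume that Lemma~\ref{lemPolar} holds for each of them. Then $C_0$ is a component of $Z\cap Y_U$ for some component $Z$ of $X\cap V$. Pick $p\in\Gamma_1\cap C_0$. All components of $Z\cap Y_U$ pass through $p$ and have the same degree as $C_0$. They lie on the curve $X\cap V\cap Y_U$, which has multiplicity two at $p$ by Lemma~\ref{lemDouble}. Hence there are at most two of them, and \eqref{eqDeg} gives $\deg Z<d$.

Now Theorem~\ref{thmCount} shows that some node is a smooth point of $Z$. By Lemma~\ref{lemPolar}(2) we conclude that $Z\cap Y_U=C_0$. Using \eqref{eqDeg} once more, we get $\deg Z<d/2$.
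\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume that $\#\Sigma\leq h(d-h)\kappa$, which is at most $d^2\kappa/4$. Let $\Gamma$ be the support of a relation of order $s$. We first show that $X$ contains an $m$-dimensional subvariety $Z$ of degree $c\leq d/2$.

In case (a), let $e$ be the smallest integer greater than $\frac{m+3}2\,d^{(m+1)/(m+2)}$. Since $(m+2)!\leq(\frac{m+3}2)^{m+2}$, we have
\[ \binom{e+m+2}{m+2}>\frac{e^{m+2}}{(m+2)!}>d^{m+1}>\#\Gamma\geq h_\Gamma(e).\]
The assumption on $d$ says that $d^{1/(m+2)}\geq4(m+1)^2$. Therefore
\[ 8(m-1)(e-1)\leq\frac{(m-1)(m+3)}{(m+1)^2}\,d=d-\frac{4d}{(m+1)^2}<d-4.\]
So \eqref{eqCond} holds, and Proposition~\ref{prpExist} gives $Z$.

In case (b), take $e=mh$. The first condition in \eqref{eqCond} is Lemma~\ref{lemHilb}(2). The second holds because $8(m-1)(mh-1)+4<8m(m-1)h$. Again Proposition~\ref{prpExist} gives $Z$.

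In case (c), we have $\#\Sigma\leq2(d-2)\kappa$, and $Z$ is given by Lemmas~\ref{lemHilb}(1) and~\ref{lemLinear}.

By assumption $h\leq c\leq d/2$. Theorem~\ref{thmCount} now yields
\[ h(d-h)\kappa\leq c(d-c)\kappa\leq\#(\Sigma\cap Z)\leq\#\Sigma\leq h(d-h)\kappa.\]
Hence $X$ has exactly $h(d-h)\kappa$ nodes, we have $c=h$, and $Z$ lies in a linear space of dimension $m+1$. The ideal of $Z$ is therefore generated by $m-1$ linear forms and a form $A$ of degree $h$. Since it contains $F$, the equation of $X$ is of the form \eqref{eqModel}.
\end{proof}

\end{document}
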